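\documentclass[letterpaper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[DIV=12]{typearea}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Rem}{Rem}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}

\begin{document}
\title{Classification of Weighted Differential Distributive Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all distributive lattices whose edges can be given positive
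weights so that the up and down operators satisfy $DU-UD=rI$.
Such lattices are the input to Fomin's construction of Schensted correspondences.

When there is a least element, we prove that the lattice is a product of
copies of the Young lattice, the lattice of shifted shapes, and lattices of
partitions with a bounded number of rows. This extends Stanley's
characterization of the powers of the Young lattice and solves a problem of Worley.

We then drop the least element. The additional factors are the order duals of
the previous ones, the lattices of signatures and of cylindric shapes, two
further infinite families, and two exceptional lattices of affine types $E_6$ and $E_7$.

Finally, we classify multiplicative coherent measures with polynomial
normalization on lattices of finite order ideals with unbounded rank sizes.
All of them are assembled from the $z$-measures and Borodin's measures on strict partitions.
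\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

The identity $\sum_{|\lambda|=n}\dim(\lambda)^2=n!$ follows from a single
relation, $DU-UD=I$, between the operators that add and remove a box of a
Young diagram. Stanley \cite{Sta} and Fomin \cite{Fom1}, \cite{Fom2} made this
relation the basis of the theories of differential posets and dual graded graphs.
Stanley also showed that it is very restrictive: the only $r$-differential
distributive lattice is the $r$-th power of the Young lattice.

More examples appear when the edges are weighted. The lattice of shifted
shapes, which underlies the Sagan--Worley correspondence \cite{Sag}, \cite{Wor1},
satisfies the relation if diagonal boxes have weight $1$ and the others have
weight $2$. So does the lattice of partitions with at most $k$ rows, if the box
$(i,j)$ has weight $k+j-i$; see \cite{Fom1}. Lattices of cylindric shapes have
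no least element and satisfy $DU=UD$. They carry Schensted-type correspondences as well \cite{Ney}.

Are there any others? Worley has studied this question under additional
structural assumptions \cite{Wor2}. In \cite{Wor3} he extends Stanley's
rank-by-rank construction to the weighted setting, and states as an open problem the complete
characterization of weighted differential distributive lattices with positive weights.
We solve this problem. The paper makes three contributions.

\smallskip\noindent
\textbf{1.~Lattices with a least element.}
Up to products and rescaling, the three known families are the only ones.

\smallskip\noindent
\textbf{2.~General lattices.}
Without a least element there is no rank at which to start an induction, and there are
uncountably many examples. We give the complete list.

\smallskip\noindent
\textbf{3.~Coherent measures.}
For lattices with a least element, we allow $r$ to be any polynomial in the rank.
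If the rank sizes are unbounded, then this polynomial has degree at most one, and no new
lattices occur. This characterizes two classical families of random partitions
without specifying the branching graph in advance.

\smallskip
The closest earlier result of this kind is Proctor's theorem \cite{Pro} that the finite
edge-labelable distributive lattices are the products of minuscule lattices.
It corresponds to a commutator that decreases linearly with the rank.
The local conditions in Proposition~\ref{prop:laws} are analogues of those used by Proctor,
and the idea of recovering the poset from the bottom up goes back to \cite{Sta}, \cite{Wor3}.

\subsection{The classification}

Throughout, a distributive lattice $L$ is assumed to have finite intervals and
finitely many edges at each vertex of its Hasse diagram.
Let $U$ send an element to the sum of its upper covers, and let $D$ send it to a
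linear combination of all its lower covers with positive coefficients.
We call $L$ \emph{weighted $r$-differential} if $DU-UD=rI$, where $r\in\mathbb{R}$.

The elements of $L$ are order ideals of a poset $Q$, and the relation forces
each coefficient of $D$ to be a weight $w(p)$ of the element $p\in Q$ being
removed (Section~\ref{sec:ideals}). Products of lattices correspond to disjoint
unions of posets, and the values of $r$ add.

Order $\Z^2$ componentwise. We also use the rotated grid of points $(c,h)$,
$c\equiv h \pmod 2$, in which $(c,h)$ is covered by $(c\pm1,h+1)$.
We call $c$ the \emph{column} and $h$ the \emph{height}.

\begin{theorem}\label{thm:main}
A distributive lattice with positive weights is weighted differential if and
only if $Q$ has finitely many connected components, and each of them is one of the following,
up to multiplying its weights by a positive constant.
\begin{enumerate}[\rm(1)]
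\item The quadrant $\{(i,j)\colon i,j\ge1\}$ with $w=1$. Here $r=1$.
\item The shifted quadrant $\{(i,j)\colon 1\le i\le j\}$ with $w=1$ for $i=j$ and $w=2$ for $i<j$. Here $r=1$.
\item The half-strip $\{(i,j)\colon 1\le i\le k,\ j\ge1\}$, $k\ge1$, with $w=k+j-i$. Here $r=k$.
\item The order dual of one of {\rm(1)--(3)}, with the opposite value of $r$.
\item The strip $\{1,\dots,k\}\times\Z$, $k\ge2$, with $w=1$.
\item The cylinder $\Z^2/\Z(k,-l)$, $k,l\ge2$, with $w=1$.
\item The band $\{(c,h)\colon 0\le c\le m+1\}$, $m\ge2$, with $w=1$ in the two outer columns and $w=2$ elsewhere.
\item A \emph{string of beads}, that is, an ordinal sum, indexed by $\Z$, of antichains each of which
consists of one element of weight $2$ or of two elements of weight $1$.
\item The region $\{(c,h)\colon -\beta_{h-2}\le c\le\beta_h\}$, where $\beta_h=\dist(h,4\Z)$, with $w=3-|c|$.
\item The region $\{(c,h)\colon -\beta_{h-4}\le c\le\beta_h\}$, where $\beta_h=\dist(h,\{0,6\}+8\Z)$,
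with $w=4-|c|$, except that $w=2$ at the points $(-1,8m+3)$ and $(1,8m+7)$, $m\in\Z$.
\end{enumerate}
In cases {\rm(5)--(10)} we have $r=0$. The lattice has a least element if and only if
all components are of types {\rm(1)--(3)}.
\end{theorem}

The ideals in (5) are signatures of length $k$, and those in (6) are cylindric shapes.
The posets (6), (7), (9), and (10) are familiar as full heaps over affine Dynkin diagrams \cite{Gre}.
In particular, the weights in (9) and (10) are the coefficients of the null roots of
affine $E_6$ and $E_7$. Our proof does not assume a coloring by a Dynkin diagram,
and does not use the classification of heaps.

\subsection{Multiplicative coherent measures}

Suppose that $L$ is infinite and has a least element, so that it consists of the finite
ideals of $Q$. Let $\dim(I)$ be the number of linear extensions of an ideal $I$.
Positive weights on $Q$ define probability measures
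\begin{equation}\label{eq:measure}
M_n(I)=\frac{\dim(I)^2}{Z_n}\prod_{p\in I}w(p),\qquad |I|=n.
\end{equation}
They are \emph{coherent} if $M_n(I)=\sum_{J}M_{n+1}(J)\dim(I)/\dim(J)$ for all $I$, where $J$ runs over the upper covers of $I$.
On the Young lattice, Rozhkovskaya \cite{Roz} showed that coherence singles out the
$z$-measures \cite{KOV} and their limits. Borodin \cite{Bor} solved the same problem for
shifted shapes. In both cases
\begin{equation}\label{eq:normalization}
Z_n=n!\,R(1)R(2)\cdots R(n)
\end{equation}
for a polynomial $R$ of degree at most one. This reflects an action of
$\mathfrak{sl}_2$ by Kerov's operators \cite{Oko}, \cite{Pet}.
We let both the poset and the polynomial be arbitrary.

\begin{theorem}\label{thm:measures}
Suppose that the rank sizes of $L$ are unbounded. Then the following are equivalent.
\begin{enumerate}[$\bullet$]
\item The measures \eqref{eq:measure} are coherent, and \eqref{eq:normalization} holds for some polynomial $R$.
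\item For some $\kappa\ge0$, the weighted poset $Q$ is a finite disjoint union of quadrants,
shifted quadrants, and half-strips with the weights of Definition~\ref{def:models}.
\end{enumerate}
In this case $R(n)=R(1)+\kappa(n-1)/2$.
\end{theorem}

The assumption on rank sizes cannot be dropped, since on a chain all weights give coherent measures.

\subsection*{Outline of the paper}
In Section~\ref{sec:ideals} we reduce the commutation relation to three local laws on $Q$.
In Section~\ref{sec:bottom} we solve these laws for posets with a least element.
Section~\ref{sec:general} treats the remaining posets and completes the proof of
Theorem~\ref{thm:main}. Theorem~\ref{thm:measures} is proved in Section~\ref{sec:measures}.
In Section~\ref{sec:conclusion} we show that positivity is essential, and mention two open directions.

\section{Order Ideals and Local Laws}\label{sec:ideals}

In this section we pass from the lattice to its underlying poset,
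and extract the consequences of positivity.

\subsection{Up and down operators}

Apply Birkhoff's representation theorem to an increasing sequence of intervals exhausting $L$.
This identifies $L$ with the set of ideals of a poset $Q$ which differ from a fixed ideal $I_0$
in finitely many elements. For $I\in L$, let $\Add(I)$ be the set of minimal elements of
$Q\setminus I$, and let $\Rem(I)$ be the set of maximal elements of $I$.
These sets are finite, and every $p\in Q$ lies in $\Add(I)$ for some $I\in L$.

Write $\dn A$ and $\up A$ for the ideal and the filter generated by $A$.
The sets $\dn p\setminus I$ and $\up p\cap I$ are finite for all $p\in Q$ and $I\in L$.
Hence $Q$ has finite intervals, and
\begin{equation}\label{eq:corners}
Q=\up\Add(I_0)\cup\dn\Rem(I_0).
\end{equation}
In particular, $Q$ has finitely many connected components.
If $L$ has a least element, we take $I_0=\varnothing$. Then every rank of $L$ is finite.

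\begin{lemma}\label{lem:diagonal}
The operator $DU-UD$ is diagonal if and only if the coefficient of $I\setminus p$ in $DI$
is a number $w(p)$ depending only on $p$. Its diagonal entry at $I$ is then
\[
\Phi(I)\coloneqq w(\Add(I))-w(\Rem(I)),
\]
where the weight of a set is the sum of the weights of its elements.
\end{lemma}
\begin{proof}
An off-diagonal entry can only connect ideals $K\cup p$ and $K\cup p'$ with $p,p'\in\Add(K)$.
It vanishes exactly when removing $p$ from $K\cup p$ and from $K\cup\{p,p'\}$ has the same coefficient.
If $p$ is addable to $K$ and to $K'$, then it is addable to every ideal between $K\cap K'$ and $K$,
and likewise for $K'$. So these equalities connect all edges that remove $p$.
The formula for $\Phi$ is immediate.
\end{proof}

\subsection{Finite differences}

In this subsection the weights are arbitrary real numbers.

\begin{lemma}\label{lem:difference}
Let $K\in L$ and $\varnothing\ne A\subseteq\Add(K)$. Let $T_K(A)$ be the total weight of the
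elements of $\Add(K\cup A)$ that cover all elements of $A$. Let $S_K(A)$ be the total weight
of the elements of $\Rem(K)$ that are covered by all elements of $A$. Then
\[
\sum_{B\subseteq A}(-1)^{|A\setminus B|}\,\Phi(K\cup B)
=T_K(A)-(-1)^{|A|}S_K(A)-2w(A)\,\mathbf{1}_{|A|=1}.
\]
\end{lemma}
\begin{proof}
We find the contribution of each element of $Q$.
An element $q\notin K\cup A$ is addable to $K\cup B$ if and only if $q\in\Add(K\cup A)$
and $B$ contains all elements of $A$ covered by $q$. The alternating sum of this condition
is $1$ if $q$ covers all of $A$, and $0$ otherwise.
An element $s\in K$ is removable from $K\cup B$ if and only if $s\in\Rem(K)$ and no element of $B$
covers $s$. The alternating sum is $(-1)^{|A|}$ if all elements of $A$ cover $s$, and $0$ otherwise.
Finally, $p\in A$ contributes $w(p)$ to $\Phi(K\cup B)$ if $p\notin B$, and $-w(p)$ if $p\in B$.
This gives the last term.
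\end{proof}

For a finite antichain $A$, let $T(A)$ be the total weight of the elements whose set of
lower covers is exactly $A$. If $A\neq\varnothing$, let $S(A)$ be the total weight of the common lower covers of
the elements of $A$. Define $T^*$ and $S^*$ in the same way in the order dual of $Q$.
Let $(\Delta r)_n=r_{n+1}-r_n$.

\begin{corollary}\label{cor:inversion}
Let $L$ have a least element. Then $\Phi(I)=r_{|I|}$ for all $I$ if and only if
$T(\varnothing)=r_0$ and, for all nonempty finite antichains $A$,
\begin{equation}\label{eq:inversion}
T(A)-(-1)^{|A|}S(A)-2w(A)\,\mathbf{1}_{|A|=1}=(\Delta^{|A|}r)_{|\dn A|-|A|}.
\end{equation}
\end{corollary}
\begin{proof}
For $K=\dn A\setminus A$ we have $T_K(A)=T(A)$ and $S_K(A)=S(A)$, so the conditions are necessary by
Lemma~\ref{lem:difference}. Conversely, the same lemma with $A=\Rem(I)$ determines $\Phi(I)$ from the values
of $\Phi$ at smaller ideals.
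\end{proof}

\subsection{Local laws}

From now on the weights are positive. Call two distinct elements of $Q$
\emph{neighbors} if they have a common lower cover.

\begin{proposition}\label{prop:laws}
Let $\kappa\in\mathbb{R}$. We have $\Phi(K\cup p)-\Phi(K)=\kappa$ for all $K\in L$ and $p\in\Add(K)$
if and only if the following laws hold.
\begin{enumerate}[\bf L1.]
\item Every element has at most two upper covers and at most two lower covers.
\item For any two distinct elements, their common upper covers and their common lower covers have the same total weight.
In particular, two elements are neighbors if and only if they have a common upper cover.
\item Every element $p$ satisfies $T(p)+S(p)=T^*(p)+S^*(p)=2w(p)+\kappa$.
\end{enumerate}
The first equality in {\bf L3} is a consequence of {\bf L1} and {\bf L2}.
\end{proposition}
\begin{proof}
Suppose that the increments of $\Phi$ equal $\kappa$. Then the alternating sums in
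Lemma~\ref{lem:difference} vanish for $|A|\ge2$.
Let $A$ consist of three upper covers of an element $s$. Choose $I\in L$ containing $A$, and put
$K=(I\setminus\up s)\cup s$. Then $K\in L$, $A\subseteq\Add(K)$, and $s\in\Rem(K)$.
We get $0=T_K(A)+S_K(A)\ge w(s)$, which is impossible. Together with the dual argument, this proves \textbf{L1}.

Let $A$ be a two-element antichain. Choose $I\supseteq A$, and put $K=I\setminus\up A$.
By \textbf{L1}, all common upper covers of $A$ are counted in $T_K(A)$, and all
common lower covers in $S_K(A)$. This gives \textbf{L2}, which is vacuous for comparable elements.

Now assume only \textbf{L1} and \textbf{L2}, and let $p\in\Add(K)$.
The elements counted by $T(p)$ and $T^*(p)$ always contribute to $T_K(p)+S_K(p)$.
For each neighbor $p'$ of $p$, this sum also includes the common upper covers of $p,p'$ if $p'\in K$,
and their common lower covers if $p'\notin K$. By \textbf{L2} the two contributions are equal. Therefore
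\[
T_K(p)+S_K(p)=T(p)+S(p)=T^*(p)+S^*(p).
\]
Lemma~\ref{lem:difference} with $A=\{p\}$ shows that \textbf{L3} is equivalent to
$\Phi(K\cup p)-\Phi(K)=\kappa$.
\end{proof}

The laws are self-dual and can be checked on each component separately.
An element with two neighbors shares an upper cover with each of them, and so
\begin{equation}\label{eq:two}
T(p)=0\quad\text{if $p$ has two neighbors.}
\end{equation}
Call a poset \emph{graded} if it has an integer height function that increases by $1$ along covers.
A \emph{level} is the set of elements of a given height.

\begin{lemma}\label{lem:levels}
Let $Q$ be connected and satisfy {\bf L1} and {\bf L2}.
\begin{enumerate}[\rm(a)]
\item If $Q$ has a minimal element, then this element is least, and $Q$ is graded.
\item If $Q$ is graded, then the neighbor relation makes each level a connected graph of maximal degree at most two.
\item If $Q$ is graded and two distinct elements have the same set $A\neq\varnothing$ of lower covers,
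then these two elements form a whole level, and so does $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
In a path in the Hasse diagram, a peak $x<z>x'$ can be erased if $x=x'$.
Otherwise it can be replaced by a valley $x>y<x'$, by \textbf{L2}. Valleys can be treated dually.

(a) Removing peaks repeatedly turns any path into one that first descends and then ascends.
A path starting at a minimal element cannot descend, so this element is least.
All saturated chains from it to $q$ have the same length, by induction on $|\dn q|$,
because two lower covers of $q$ have a common lower cover.

(b) Join two elements of height $h$ by a path. Remove its highest peaks until it stays at heights
at most $h$. Then remove its lowest valleys until it stays at heights $h-1$ and $h$.
This proves connectivity, and the degree bound follows from \textbf{L1}.

(c) The elements of $A$ have no further upper covers. So neither $A$ nor the given pair has a neighbor outside
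itself, and (b) applies.
\end{proof}

\section{Posets with a Least Element}\label{sec:bottom}

Here we solve the local laws for all $\kappa\ge0$. Theorem~\ref{thm:main} needs only $\kappa=0$,
and the general case is used in Section~\ref{sec:measures}.

\subsection{Three families}

\begin{definition}\label{def:models}
Let $r>0$ and $\kappa\ge0$, and write $c=j-i$ for the content of the box $(i,j)$.
\begin{enumerate}[$\bullet$]
\item \textbf{Quadrant.} The weight is $r+\theta c+\kappa c^2/2$, where $\theta\in\mathbb{R}$ is such that
this is positive for all $c\in\Z$.
\item \textbf{Shifted quadrant.} The weight is $r$ for $c=0$, and $2r+\kappa c(c+1)/2$ for $c\ge1$.
\item \textbf{Half-strip} with $k\ge1$ rows. The weight is $(k+c)(r/k+\kappa c/2)$, where $r>\kappa k(k-1)/2$.
\end{enumerate}
\end{definition}

For $\kappa=0$ positivity forces $\theta=0$, and we get cases (1)--(3) of Theorem~\ref{thm:main}.
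For $\kappa=2$ the weights on the quadrant and the half-strips have the form $(z+c)(z'+c)$ and define the $z$-measures.
The weights on the shifted quadrant define the measures of \cite{Bor}.

\begin{lemma}\label{lem:models}
The weighted posets of Definition~\ref{def:models} satisfy {\bf L1}--{\bf L3}.
\end{lemma}
\begin{proof}
The first two laws are clear. Let $v(c)$ be the weight at content $c$.
In the quadrant, $T+S=v(c-1)+v(c+1)=2v(c)+\kappa$. The same holds in the half-strip, because $v(-k)=0$.
In the shifted quadrant this computation applies for $c\ge2$. For $c=0$ we have $T+S=v(1)=2v(0)+\kappa$,
and for $c=1$ we have $T+S=2v(0)+v(2)=2v(1)+\kappa$.
\end{proof}

\subsection{Characterization}

\begin{theorem}\label{thm:bottom}
Let $Q$ have a least element, of weight $r$, and satisfy {\bf L1}--{\bf L3} with $\kappa\ge0$.
Then $Q$ is one of the weighted posets of Definition~\ref{def:models}.
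\end{theorem}
\begin{proof}
Give the least element height $1$. The first $h$ levels determine $T(A)$ for all
nonempty subsets $A$ of level $h$. Indeed, $T(p)=2w(p)+\kappa-S(p)$, while $T(A)=S(A)$ for pairs and $T(A)=0$ for larger sets.
Lemma~\ref{lem:levels}(c) gives the following \emph{growth rule}:
if at least two of these numbers are nonzero, then level $h+1$ has exactly one element for each $A$ with $T(A)\ne0$,
and this element covers $A$ and has weight $T(A)$.

Put $u_i=i\,(r+\kappa(i-1)/2)$, so that $u_0=0$ and $u_{i+1}=2u_i+\kappa-u_{i-1}$.
As long as the levels are single elements, their weights are $u_1,u_2,\dots$.
If this continues forever, then $Q$ is the half-strip with $k=1$.
Otherwise, let level $j+1$ be the first with two elements. Their weights $a_1\ge b$ satisfy $a_1+b=u_{j+1}$.

\smallskip\noindent
\textbf{Step 1: the case $j=1$.}
Put $v(c)=r+\theta c+\kappa c^2/2$ with $\theta=(a_1-b)/2$. Then $v(1)=a_1$, $v(-1)=b$, and $v(c)>0$ for $c\ge0$.
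Suppose that $v$ is positive on $\Z$. Then $Q$ agrees with the quadrant through level $2$.
For $h\ge2$, the boxes $(1,h+1)$ and $(2,h)$ have different sets of lower covers.
Thus the growth rule applies at every later step, and $Q$ is the quadrant.

Otherwise, let $k\ge2$ be minimal with $v(-k)\le0$. In the same way $Q$ agrees with the quadrant
through level $k$. The box $(k,1)$ has $T=v(-k)$, so $v(-k)=0$.
The growth rule now identifies $Q$ with the half-strip with $k$ rows.

\smallskip\noindent
\textbf{Step 2: the weight $b$ for $j\ge2$.}
The values of $T$ at the two elements of level $j+1$ are $a_2\coloneqq2a_1+\kappa-u_j$ and $2b+\kappa-u_j$.
Their sum is $2(u_{j+1}-u_j+\kappa)>0$, so $a_2>0$ and the growth rule applies.
The common upper cover of the two elements has weight $u_j$, and its value of $T$ is
$2u_j+\kappa-u_{j+1}=u_{j-1}>0$. By \eqref{eq:two} it cannot have two neighbors. Hence
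\begin{equation}\label{eq:b}
2b+\kappa=u_j.
\end{equation}
For $j=2$ this gives $b=r$ and $a_1=2r+3\kappa$, so $Q$ agrees with the shifted quadrant through level~$3$.
There the boxes $(1,h+1)$ and $(2,h)$ have different sets of lower covers for $h\ge3$.
So $Q$ is the shifted quadrant.

\smallskip\noindent
\textbf{Step 3: the case $j\ge3$ is impossible.}
Since $2u_j+\kappa=u_{j-1}+a_1+b$, an element of weight $u_j$ whose lower covers have weights $u_{j-1}$ and $a_1$
has $T=b>0$. Call such an element \emph{special}. By \eqref{eq:two}, a special element cannot have two neighbors.

Put $a_3=2a_2+\kappa-a_1\ge0$. We list the weights of each level in the order of the neighbor relation,
and put a star on the elements that have only one lower cover.
Level $j+2$ is $(u_j,a_2^*)$. If $a_3>0$, then the next two levels are
\[
(u_{j-1}^*,\,a_1,\,a_3^*),\qquad (u_{j-2}^*,\,u_j,\,a_2,\,\dots).
\]
The last of them contains a special element with two neighbors. Therefore $a_3=0$.
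Together with \eqref{eq:b}, this yields
\[
a_1=2a_2+\kappa,\qquad u_j=3a_2+3\kappa,\qquad u_{j+1}=a_1+b=\tfrac72a_2+2\kappa\le\tfrac76u_j.
\]
Since $u_i/i$ is nondecreasing, $j\ge6$. The growth rule now produces the following levels:
\[
\begin{array}{c|l}
j+3 & u_{j-1}^*,\ a_1\\
j+4 & u_{j-2}^*,\ u_j\\
j+5 & u_{j-3}^*,\ u_{j-1},\ b^*\\
j+6 & u_{j-4}^*,\ u_{j-2},\ u_j\\
j+7 & u_{j-5}^*,\ u_{j-3},\ u_{j-1},\ a_1^*\\
j+8 & \dots,\ u_{j-2},\ u_j,\ a_2^*
\end{array}
\]
The element of weight $u_j$ in the last row is special and has two neighbors, a contradiction.
\end{proof}

\section{Posets without Extremal Elements}\label{sec:general}

In this section $\kappa=0$. Until Section~\ref{sub:proof}, we assume that $Q$ is connected,
satisfies \textbf{L1}--\textbf{L3}, and has no minimal or maximal elements. By \textbf{L3},
\begin{equation}\label{eq:half}
2w(p)\ge S(p),\qquad 2w(p)\ge S^*(p).
\end{equation}

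\subsection{The graded cover and strings of beads}

The poset $Q$ need not be graded. Join $(p,h)$ to $(q,h+1)$ in $Q\times\Z$ whenever $q$ covers $p$,
and let $\widetilde Q$ be a connected component of the resulting graph.
It is the Hasse diagram of a graded poset that satisfies the same assumptions as $Q$.
The shifts of $h$ that preserve $\widetilde Q$ form a cyclic group. Let $\sigma$ be its generator.
The Hasse diagram of $Q$ is the quotient of $\widetilde Q$ by $\sigma$. It has no directed cycles, so
\begin{equation}\label{eq:sigma}
\text{if $\sigma\ne\mathrm{id}$, then $x$ and $\sigma^mx$ are incomparable for all $x\in\widetilde Q$ and $m\ne0$.}
\end{equation}
If $\sigma=\mathrm{id}$, then $Q=\widetilde Q$, and all levels are finite by \eqref{eq:corners} and \textbf{L1}.

\begin{lemma}\label{lem:beads}
Suppose that some level of $\widetilde Q$ is a single element, or that two elements of $\widetilde Q$
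have two common upper covers. Then $Q$ is a string of beads, up to rescaling.
\end{lemma}
\begin{proof}
Call two consecutive levels \emph{balanced} if each element of the lower one is covered by each element of
the upper one and, for some $W$, each of the two levels consists of one element of weight $W$ or two elements of weight $W/2$.
In this case \textbf{L2} and \textbf{L3} show that the next level has total weight $W$, and that each of its
elements covers the whole preceding level. If there are two such elements, then both have weight $W/2$ by \eqref{eq:half}.
So balance propagates upwards, and dually downwards. Then $\widetilde Q$ is a string of beads, and
$\sigma=\mathrm{id}$ by \eqref{eq:sigma}. It remains to find one balanced pair.

If $p,p'$ are both covered by $q,q'$, then these pairs are levels by Lemma~\ref{lem:levels}(c).
By \eqref{eq:half}, each of the four weights is at least the average weight of the other pair.
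So all four are equal, and the levels are balanced.

Let a level consist of one element $p$, and put $u=w(p)$. Then $S(p)+S^*(p)=2u$, and all upper and lower covers of
$p$ have weight at least $u/2$. If $S(p)=u$, then $p$ and the level below it are balanced.
Otherwise we may assume by duality that $S(p)=u-\varepsilon$ with $\varepsilon>0$.
Then the level below consists of one element $p'$, of weight $u-\varepsilon$, and $S(p')=u-2\varepsilon$.
As there are no minimal elements, iterating this gives weights $u-m\varepsilon$ for all $m$, contrary to positivity.
\end{proof}

\subsection{Planar structure}

Assume from now on that Lemma~\ref{lem:beads} does not apply. By Lemma~\ref{lem:levels}(b),
each level of $\widetilde Q$ is a cycle or a path, possibly infinite, with at least two vertices.
The next level has one element above each pair of neighbors, and at most one additional
element above each end of the path. The preceding level has the dual description.

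\begin{lemma}\label{lem:planar}
Either $Q$ is a cylinder with constant weights, or
\begin{equation}\label{eq:region}
Q=\{(c,h)\colon c\equiv h\!\!\pmod 2,\ \ \alpha_h\le c\le\beta_h\},
\end{equation}
where $(\alpha_h)_{h\in\Z}$ and $(\beta_h)_{h\in\Z}$ are walks with steps $\pm1$ such that
$\alpha_h\equiv\beta_h\equiv h \pmod 2$ and $\beta_h-\alpha_h\ge2$.
\end{lemma}
\begin{proof}
By the description above, all levels have the same number of ends.
If there are none, then $\widetilde Q$ is $\Z^2/\Z(m,-m)$ or $\Z^2$.
By \textbf{L2} and \textbf{L3}, the weight, lifted to $\Z^2$, is a positive affine function of $j-i\in\Z$. So it is constant.
In the first case, any two elements of sufficiently different heights are comparable, and so $\sigma=\mathrm{id}$.
In the second case the levels are infinite, so $\sigma\ne\mathrm{id}$.
An automorphism of the poset $\Z^2$ is a translation, possibly composed with the exchange of coordinates.
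By \eqref{eq:sigma}, $\sigma$ must be a translation by a vector $\pm(k,-l)$ with $k,l\ge1$.
The quotient graph is a Hasse diagram only if $k,l\ge2$.

If the levels have ends, then the ends on a given side form a saturated chain, which is preserved by $\sigma^2$.
Hence $\sigma=\mathrm{id}$, and the levels are finite paths.
Place neighbors two columns apart, and their common upper cover in the column between them. This gives \eqref{eq:region}.
\end{proof}

Call the left end of level $h$ a \emph{notch} if $\alpha_{h-1}=\alpha_{h+1}=\alpha_h-1$,
and call the right end a notch if $\beta_{h-1}=\beta_{h+1}=\beta_h+1$.
Let $p$ be an element that is not a notch. Its covers (upper and lower) in the column to its left have a common weight $w_-$ by \textbf{L2}.
Put $w_-=0$ if there are none, and define $w_+$ in the same way on the right. Then \textbf{L3} reads
\begin{equation}\label{eq:linear}
2w(p)=w_-+w_+.
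\end{equation}
Now consider a notch of weight $u$. Its two inner covers have a common weight $s$. Let $t$ and $b$ be the weights
of its lower and upper outer covers. Then
\begin{equation}\label{eq:notch}
2u=s+t+b,\qquad t\ge u/2,\qquad b\ge u/2,\qquad s>u/2.
\end{equation}
The inequalities follow from \eqref{eq:half}. The last one is strict because the inner upper cover
also covers the neighbor of the notch. In particular, $t,b<u$ and $s\le u$.
Call the notch \emph{flat} if $s=u$, that is, if $t=b=u/2$.

\begin{lemma}\label{lem:notches}
If $(c,h)$ is a notch, then so is $(c,h+2m)$ for every $m\in\Z$, with the same weight $u$ and the
same multiset $\{s,t,b\}$. If notches occur in more than one column, then all of them are flat.
\end{lemma}
\begin{proof}
The notch $(c,h)$ has two upper covers, of weights $s$ and $b$. So $(c,h+2)$ belongs to $Q$ and has weight $u$.
Its value of $T$ is $2u-s-b=t>0$. It is therefore an end of its level with an outer upper cover of weight $t$.
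Since it has two lower covers, it is a notch. The dual argument applies to $(c,h-2)$.

Let $c<c'$ be two successive columns containing notches. Any two consecutive levels together have exactly one element
in each column from $c$ to $c'$. By \eqref{eq:linear}, the weights of these elements form an arithmetic progression.
No cover of a notch is heavier than the notch, so the progression is constant.
Thus the notches in both columns have a cover of their own weight, which means that they are flat.
\end{proof}

\subsection{Strips, bands, and the exceptional posets}

\begin{proposition}\label{prop:regions}
Up to isomorphism and rescaling, a region \eqref{eq:region} satisfying the local laws is one of the posets
{\rm(5)}, {\rm(7)}, {\rm(9)}, {\rm(10)} of Theorem~\ref{thm:main}.
\end{proposition}
\begin{proof}
Observe that a left boundary without notches is a convex function of $h$, and a right boundary without notches is concave.

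\smallskip\noindent
\textbf{Case 1: there are no notches.}
Then $\beta_h-\alpha_h$ is positive and concave on $\Z$, and hence constant.
So the boundaries are parallel straight lines, and $Q$ is a strip. By \textbf{L2} and \eqref{eq:linear}, the weight is
an affine function of the column. All columns occur, so it is constant.

\smallskip\noindent
\textbf{Case 2: there is a flat notch,} say on the left.
Its inner upper cover has weight $u$ and is a lower cover of the next notch in the same column.
So that notch is on the left as well. The same holds downwards, and the left boundary is a zigzag
whose outer elements have weight $u/2$.
The right boundary is bounded below, so it is not concave, and it has a notch.
This notch lies in another column. By Lemma~\ref{lem:notches} and its proof, it is flat, and the weights
between the two columns equal $u$. Thus the right boundary is also a zigzag, and $Q$ is a band.

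\smallskip\noindent
\textbf{Case 3: there is a notch with $s,t,b<u$.}
By Lemma~\ref{lem:notches}, we may assume that the notches are exactly the points $(0,2m)$, $m\in\Z$. We refer to $m$ as time.
At each integer time, exactly one of the two boundaries touches column $0$, because the levels have at least two elements.

Consider one boundary during a maximal time interval in which it does not touch column $0$.
By \textbf{L2} and \eqref{eq:linear}, the weights on that side at distance $i$ from column $0$ equal
$u-i(u-x)$ for some $x\in\{s,t,b\}$. Positivity bounds $i$, so the boundary cannot move in one direction forever.
It can turn outwards only at a notch. By \eqref{eq:linear}, it can turn inwards only where the next term of the progression is zero.
So the boundary goes straight out to distance $d_x=u/(u-x)-1$ and straight back. This excursion lasts $d_x$ units of time.

Each of $s,t,b$ occurs as $x$, since each is the weight of a cover of a notch. Hence $d_s,d_t,d_b$ are positive integers,
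and \eqref{eq:notch} becomes
\[
\frac1{d_s+1}+\frac1{d_t+1}+\frac1{d_b+1}=1.
\]
The solutions, up to order, are $(2,2,2)$, $(1,3,3)$, and $(1,2,5)$.

Between integer times, the two boundaries use two of the three members of the multiset $\{s,t,b\}$.
By Lemma~\ref{lem:notches}, a boundary that finishes an excursion starts the next one with the member that was not in use.
While one boundary makes an excursion of length $d\ge2$, the other touches column $0$ at all $d-1$ intermediate times.
So it completes $d-2$ consecutive excursions of length $1$, using the other two members alternately.
This rules out $(1,2,5)$.

For $(2,2,2)$, the boundaries touch column $0$ alternately, and $u=3$ gives the poset (9).
For $(1,3,3)$, the middle of each long excursion is accompanied by a short one on the other side, which is followed by
a long one. So each boundary alternates lengths $3$ and $1$, and $u=4$ gives the poset (10).
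\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:proof}

By Lemma~\ref{lem:diagonal} and Proposition~\ref{prop:laws}, the lattice is weighted differential if and only if
each of the finitely many components of $Q$ satisfies \textbf{L1}--\textbf{L3} with $\kappa=0$.
A component with a minimal element is of one of the types (1)--(3), by Lemma~\ref{lem:levels}(a) and Theorem~\ref{thm:bottom}.
Dually, a component with a maximal element is of type (4).
Any other component is of one of the types (5)--(10), by Lemmas~\ref{lem:beads} and~\ref{lem:planar} and Proposition~\ref{prop:regions}.

Conversely, the laws hold in cases (1)--(4) by Lemma~\ref{lem:models}, and they are immediate for strips,
cylinders, and strings of beads. In cases (7), (9), and (10), the top and bottom of each square have equal weights,
and \eqref{eq:linear} holds away from the notches. At the notches, \textbf{L3} reads $4=2+1+1$, $6=2+2+2$, and $8=3+3+2$, respectively.

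It remains to evaluate $r=\Phi(I)$ at one ideal. In cases (1)--(3), take $I=\varnothing$.
In cases (5) and (7)--(10), all levels have the same total weight, so the ideal of elements of height at most $0$ gives $r=0$.
On a cylinder, addable and removable boxes alternate along the boundary of an ideal, so again $r=0$.
Finally, $L$ has a least element exactly when every component of $Q$ has one. \qed

\section{Multiplicative Coherent Measures}\label{sec:measures}

In this section $L$ is infinite and has a least element. We first express coherence in terms of $\Phi$.
Put $c_0=0$ and $c_n=Z_n/Z_{n-1}$ for $n\ge1$.

\begin{lemma}\label{lem:coherent}
The measures \eqref{eq:measure} are coherent if and only if $\Phi(I)$ depends only on $|I|$.
In this case $\Phi(I)=c_{n+1}-c_n$ for $|I|=n$.
\end{lemma}
\begin{proof}
Let $e_n=U^n\varnothing=\sum_{|I|=n}\dim(I)\,I$. Coherence says that $De_{n+1}=c_{n+1}e_n$ for all $n$.
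This implies $(DU-UD)e_n=(c_{n+1}-c_n)e_n$, and all coefficients of $e_n$ are nonzero.
Conversely, if $\Phi(I)=r_{|I|}$, then $De_{n+1}=(r_0+\dots+r_n)e_n$ by induction.
Since $D^ne_n=Z_n\varnothing$, this factor equals $c_{n+1}$.
\end{proof}

\begin{proposition}\label{prop:degree}
Suppose that $\Phi(I)=r_{|I|}$, where $r_n$ is a polynomial in $n$ of degree at least two.
Then the rank sizes of $L$ are bounded.
\end{proposition}
\begin{proof}
Choose an odd integer $m$ larger than the degree. For $|A|=m$, equation \eqref{eq:inversion} reads $T(A)+S(A)=0$.
So every element has fewer than $m$ upper covers. Then $S(A)=0$, and hence $T(A)=0$, whenever $|A|\ge m$.
So every element also has fewer than $m$ lower covers.

The polynomial $\Delta^2r$ has finitely many zeros. Therefore $T(A)\ne S(A)$ for all but finitely many two-element
antichains $A$, and each such pair has a common upper or lower cover.
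It follows that, for some $M$, every element is incomparable to at most $M$ others.

List the elements as $q_1,q_2,\dots$ in order of nondecreasing $|\dn q_i|$, which is a linear extension of $Q$.
Let $I$ be an ideal of size $n$. If $q_i\in I$, then $n\ge i-M$. If $q_i\notin I$, then $n\le i-1+M$.
So $I$ contains $q_i$ for $i\le n-M$ and omits $q_i$ for $i>n+M$. There are at most $4^M$ such ideals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measures}]
Assume the first condition. Then $c_n=nR(n)$ for all $n\ge0$, and $\Phi(I)$ is a polynomial in $|I|$ by Lemma~\ref{lem:coherent}.
By Proposition~\ref{prop:degree}, $\Phi(I)=r+\kappa|I|$ for some $r$ and $\kappa$. Summing, we get $R(n)=r+\kappa(n-1)/2$.
This is positive for all $n\ge1$, so $\kappa\ge0$.
Now apply Proposition~\ref{prop:laws}, Lemma~\ref{lem:levels}(a), and Theorem~\ref{thm:bottom} to each component of $Q$.
The converse follows from Lemma~\ref{lem:models}, Proposition~\ref{prop:laws}, and Lemma~\ref{lem:coherent}.
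\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

\subsection{Weights of both signs}

Without positivity, the relation imposes no restriction on the first few ranks.

\begin{proposition}
Every finite poset is an ideal of a poset $Q$ whose lattice of finite ideals has finite ranks
and satisfies $DU-UD=I$ for some nonzero integer weights.
\end{proposition}
\begin{proof}
Give all elements of the finite poset weight $1$, and set $r_n=1$ for all $n$.
For $n=0,1,2,\dots$, consider the finitely many antichains $A$ with $|\dn A|=n$.
If the condition of Corollary~\ref{cor:inversion} fails for $A$, adjoin a new element whose set of lower covers is $A$
and whose weight corrects $T(A)$. This does not affect the conditions for the other existing antichains, and
every new antichain generates an ideal of size greater than $n$. In the limit all conditions hold.
\end{proof}

\subsection{Modular lattices}

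Fomin's construction also applies to modular lattices, such as the Young--Fibonacci lattice.
Byrnes \cite{Byr} proved that this lattice and the Young lattice are the only unweighted $1$-differential lattices.
Our argument relies on Birkhoff's representation, and we do not address the weighted modular case.

\subsection{Linear commutators without a least element}

For $\kappa>0$ we have solved the local laws only for posets with a least element.
There are other solutions: a strip satisfies the laws with any positive weight of the form $r+\theta c+\kappa c^2/2$.
It would be interesting to extend the list of Section~\ref{sec:general} to this setting.

\end{document}
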